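\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Almost-prime values of forms at prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greaves proved that an irreducible binary form of degree $k$ with no fixed prime divisor takes infinitely many values with at most $[k/2]+1$ prime factors. We show that $k/2+o(k)$ prime factors suffice even when every variable is required to be prime, for irreducible forms in any fixed number of variables. For binary forms the bound is $k/2+3\log k$ with two prime variables and $k/2+\log\log k+4$ with one. The latter improves Irving's bound $[3k/4]+1$ for all $k\ge19$.
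\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(a)$ for the number of prime factors of $|a|$, counted with multiplicity. The object of this paper is to establish

\begin{theorem}\label{Th:1}
Let $H\in\Z[x_1,\dots,x_n]$, where $n\ge2$, be a form of degree $k\ge2$ which is irreducible over $\Q$. Assume that $x_1\cdots x_nH$ has no fixed prime divisor. Then the tuples of primes satisfying
\[
  \Omega\bigl(H(p_1,\dots,p_n)\bigr)\le r_n(k)
\]
are Zariski dense in affine $n$-space, where
\[
  r_2(k)=\frac k2+3\log k,\qquad r_n(k)=\frac k2+C_nk^{1-1/(n-1)}\quad(n\ge3),
\]
and $C_n$ depends only on $n$.
\end{theorem}

We deduce this from a counting result for binary forms, which also covers a single prime variable. For that case we put
\[
  r_1(k)=\frac k2+\log\log k+4.
\]

\begin{theorem}\label{Th:2}
Let $H\in\Z[x_1,x_2]$ be an irreducible form of degree $k\ge2$. Let $m\ge1$, and let $L_1,\dots,L_m\in\Z[x_1,x_2]$ be pairwise non-proportional linear forms, with $L_i=x_i$ if $m\le2$. Assume that $L_1\cdots L_mH$ has no fixed prime divisor. Let $\cB=I_1\times I_2$ be a compact box of positive area on which every $L_i$ is positive. Then, for $r=r_m(k)$ and all large $N$,
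\begin{equation}\label{count}
  \#\{\bx\in N\cB\cap\Z^2: L_1(\bx),\dots,L_m(\bx)\text{ prime},\ \Omega(H(\bx))\le r\}\gg\frac{N^2}{(\log N)^{m+1}}.
\end{equation}
\end{theorem}

For a polynomial of degree $k$ in one variable, Richert \cite{Ric} obtained $k+1$ prime factors at integer arguments and $2k+1$ at prime arguments in 1969. The coefficient of $k$ in the second bound was brought down to that in the first by Irving \cite{Irv2} in 2015, who reached $k+O(\log k)$.

For binary forms at integer arguments, Greaves \cite{Gre} obtained $[k/2]+1$ in 1971, and this remains the best bound for general forms of large degree. Irving \cite{Irv1} proved that $[3k/4]+1$ is admissible when one variable is prime, by establishing the level of distribution $N^{4/3-\eps}$. With two prime variables, the Barban--Davenport--Halberstam theorem gives the level $N^{1-\eps}$ and hence the bound $k+1$; the deduction is included in Section~\ref{S:proofs}. We know of no earlier bound with leading coefficient below $1$ for general forms in prime variables. Theorems~\ref{Th:1} and~\ref{Th:2}, which are unconditional, recover Greaves' coefficient $1/2$ in every case. They improve on $[3k/4]+1$ for $k\ge19$ and on $k+1$ for $k\ge14$; see Table~\ref{T:1}.

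\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|r|r|r|r|r|}\hline
$k$ & 14 & 20 & 30 & 50 & 100 & 200 & 1000\\ \hline\hline
no prime variable \cite{Gre} & 8 & 11 & 16 & 26 & 51 & 101 & 501\\ \hline\hline
one prime variable \cite{Irv1} & 11 & 16 & 23 & 38 & 76 & 151 & 751\\ \hline
one prime variable, Theorem~\ref{Th:2} & 11 & 15 & 20 & 30 & 55 & 105 & 505\\ \hline\hline
two prime variables, classical & 15 & 21 & 31 & 51 & 101 & 201 & 1001\\ \hline
two prime variables, Theorem~\ref{Th:2} & 14 & 18 & 25 & 36 & 63 & 115 & 520\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Bounds for the number of prime factors of a binary form}
\label{T:1}
\end{table}

In degree two much more is known. Prime values are attained with one prime variable by work of Fouvry and Iwaniec \cite{FoI} and of Lam, Schindler and Xiao \cite{LSX}, and for certain forms with two prime variables by work of Green and Sawhney \cite{GS}.

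Our proof uses the device of Irving \cite{Irv2}. In a weighted sieve, the terms that involve a large prime $\ell$ need only be bounded from above, so in those terms primality may be relaxed to a sieve condition. Here the relaxed problem concerns points of lattices, and Daniel's method \cite{Dan} handles it for $\ell$ almost as large as $N^2$. For $m\ge3$ we also need a lower bound for the sifted set without having a level of distribution. We obtain it from the theorem of Green, Tao and Ziegler on linear patterns of primes.

\section{Sieve Setup}

Until the proof of Theorem~\ref{Th:1}, we work under the hypotheses of Theorem~\ref{Th:2}. The letters $p$ and $\ell$ denote primes, and $o(1)$ refers to $N\to\infty$. An implied constant with subscripts depends only on those subscripts. Other implied constants may depend on all the fixed data.

The form $G=L_1\cdots L_mH$ has nonzero discriminant. Fix $w\ge2(k+m)$ exceeding every prime factor of $H(1,0)H(0,1)\operatorname{disc}(G)$, and let $W=\prod_{p\le w}p$. Choose $\bc\in\Z^2$ with $(G(\bc),W)=1$. Let $\rho(d)$ be the number of roots of $H(1,t)$ modulo $d$. For $p>w$, the zeros of $G$ in $\mathbb F_p^2$ make up $m+\rho(p)$ distinct lines through the origin: one for each $L_i$, and $\rho(p)\le k$ for $H$.

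Define a multiplicative function $g$ on the squarefree integers prime to $W$, and two products, by
\[
  g(p)=\frac{\rho(p)}{p+1-m},\qquad P(z)=\prod_{w<p<z}p,\qquad V(z)=\prod_{w<p<z}(1-g(p)).
\]
Since $H$ is irreducible, we have (see \cite[Proposition 10.1]{DH})
\begin{equation}\label{mertens}
  \sum_{p\le x}\frac{\rho(p)\log p}{p}=\log x+O(1),\qquad\text{and hence}\qquad V(z)\sim\frac{c}{\log z}
\end{equation}
for some $c>0$. The set to be sifted is
\[
  A=\{\bx\in N\cB\cap\Z^2:\ \bx\equiv\bc\ (\mathrm{mod}\ W),\ (x_1,x_2)=1,\ L_1(\bx),\dots,L_m(\bx)\text{ prime}\}.
\]
The coprimality condition removes only $O(N)$ points, because a nontrivial common factor would have to equal $L_1(\bx)\gg N$. We write
\[
  A_d=\{\bx\in A: d\mid H(\bx)\},\qquad S(A_d,z)=\#\{\bx\in A_d:(H(\bx),P(z))=1\},
\]
and
\[
  X=\frac{|\cB|N^2}{W^2}\left(\frac{W}{\phi(W)\log N}\right)^m.
\]
Throughout, $z=N^\delta$ and $y=N^\beta$, where $0<\delta<\beta<2$ are fixed. Thus $XV(z)$ has the order of the right side of \eqref{count}.

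When $m\le2$ there is a classical level of distribution.

\begin{lemma}\label{L:level}
Let $m\le2$ and $\eps>0$. There is a number $X_0\sim X$ such that
\[
  \sum_{\substack{d\le N^{1-\eps}\\ (d,W)=1}}\mu^2(d)\,\bigl||A_d|-g(d)X_0\bigr|\ll\frac{N^2}{(\log N)^4}.
\]
\end{lemma}

\begin{proof}
We may ignore the condition $(x_1,x_2)=1$, at a total cost of $O(N^{2-\eps})$. Since $x_1$ is a prime exceeding $d$, we have $d\mid H(\bx)$ exactly when $x_2\equiv\nu x_1\pmod d$ for one of the $\rho(d)$ roots $\nu$. These roots are units modulo $d$.

If $m=1$, each prime $x_1$ gives $\rho(d)\bigl(N|I_2|/(dW)+O(1)\bigr)$ values of $x_2$. The lemma then follows from the prime number theorem in progressions modulo $W$.

Let $m=2$. Let $\Pi_i$ count the primes in $NI_i$ congruent to $c_i$ modulo $W$, and let $\Pi_i/\phi(d)+E_i(d,a)$ of them lie in the reduced class $a$ modulo $d$. Put $X_0=\Pi_1\Pi_2$. As $\sum_aE_i(d,a)=0$, the remainder for the modulus $d$ is
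\[
  \Bigl|\sum_\nu\sum_aE_1(d,a)E_2(d,\nu a)\Bigr|\le\rho(d)\Delta(d),\qquad\Delta(d)=\sum_{i=1}^2\sum_aE_i(d,a)^2.
\]
Trivially $\Delta(d)\ll N^2/d$. The Barban--Davenport--Halberstam theorem \cite[Theorem 17.2]{IK}, for the moduli $dW$, gives $\sum_d\Delta(d)\ll N^2(\log N)^{-C}$ for every $C$. Since $\sum_d\mu^2(d)\rho(d)^2/d\ll(\log N)^{k^2}$, Cauchy's inequality completes the proof.
\end{proof}

\section{A Sieve on Lattices}

We now bound $S(A_\ell,z)$ for $\ell$ far beyond the range of Lemma~\ref{L:level}. Let $\lambda(\Lambda)$ be the length of a shortest nonzero vector in a lattice $\Lambda\subset\Z^2$. We use the standard facts that $\lambda(\Lambda)\le2(\det\Lambda)^{1/2}$ and that every translate of $\Lambda$ has
\begin{equation}\label{lattice}
  \frac{|\cB|N^2}{\det\Lambda}+O\left(\frac{N}{\lambda(\Lambda)}+1\right)
\end{equation}
points in $N\cB$.

Let $\ell>w$, and let $d$ be squarefree and prime to $W\ell$. Choose a line of $H$ modulo $\ell$, and a line of $G$ modulo each $p\mid d$. The points of $\Z^2$ which reduce into all the chosen lines form a lattice of determinant $\ell d$. Let $\cL(\ell,d)$ be the set of these lattices. Given $\eps>0$, put
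\[
  D_\ell=N^{-\eps}\min\left(N,\frac{N^2}{\ell}\right),\qquad
  R_\ell=\sum_{d\le D_\ell}\ \sum_{\Lambda\in\cL(\ell,d)}\left(\frac{N}{\lambda(\Lambda)}+\frac{D_\ell}{d}\right).
\]
The next lemma is Daniel's argument \cite{Dan}, also used in \cite{Irv1}, with an adjustment for the linear factors of $G$.

\begin{lemma}\label{L:remainder}
We have $\sum_{w<\ell<N^2}R_\ell\ll N^{2-\eps/3}$.
\end{lemma}

\begin{proof}
Each set $\cL(\ell,d)$ has at most $(k+m)^{\omega(\ell d)}\le N^{o(1)}$ members. The terms $D_\ell/d$ therefore contribute at most $N^{o(1)}\sum_\ell D_\ell\le N^{2-\eps+o(1)}$.

Let $\bv$ be a shortest nonzero vector of $\Lambda$. Then $|\bv|\le2N^{1-\eps/2}$ and $\ell d\mid G(\bv)$. By the divisor bound, a vector with $G(\bv)\ne0$ arises from at most $N^{o(1)}$ triples $(\ell,d,\Lambda)$. Such vectors contribute at most
\[
  N^{1+o(1)}\sum_{0<|\bv|\le2N^{1-\eps/2}}|\bv|^{-1}\le N^{2-\eps/2+o(1)}.
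\]
If $G(\bv)=0$, then $L_i(\bv)=0$ for some $i$. In that case $\bv$ lies on two distinct lines modulo $\ell$, so $\bv\in\ell\Z^2$ and $\lambda(\Lambda)\ge\ell$. These terms contribute at most $N^{1+o(1)}\sum_\ell D_\ell/\ell\le N^{2-\eps+o(1)}$.
\end{proof}

For $0<t\le1$ and $\delta\le\alpha\le\beta$, define
\begin{equation}\label{B_def}
  B(t)=\frac{\delta}{\delta'}\cdot\frac{2^m\,m!}{(t-2\delta')^m},\qquad\text{where}\quad\delta'=\min\left(\delta,\frac t4\right),
\end{equation}
and
\begin{equation}\label{J_def}
  J=\int_\alpha^\beta\left(\frac1u-\frac1\beta\right)B\bigl(\min(1,2-u)\bigr)\,du.
\end{equation}

\begin{lemma}\label{L:upper}
For every $m\ge1$,
\[
  \sum_{N^\alpha\le\ell<y}\left(1-\frac{\log\ell}{\log y}\right)S(A_\ell,z)\le XV(z)\bigl(J+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $0<\eps<\frac14\min(1,2-\beta)$. For a prime $\ell=N^u$ in the sum, put $t=\min(1,2-u)$, take $\delta'$ from \eqref{B_def}, and set
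\[
  z'=N^{\delta'},\qquad\xi=D_\ell^{1/2}=N^{(t-\eps)/2}.
\]
Then $z'\le z\le\ell$ and $\xi/z'\ge N^{t/8}$. All estimates below are uniform in $\ell$.

Fix one of the $\rho(\ell)$ lines of $H$ modulo $\ell$. Let $A'$ consist of all integer points $\bx\in N\cB$ which reduce into this line and satisfy $\bx\equiv\bc\pmod W$. For $w<p<\xi$ with $p\ne\ell$, let $Z_p\subset\mathbb F_p^2$ be the union of the lines of $L_1,\dots,L_m$, together with those of $H$ if $p<z'$. A point counted by $S(A_\ell,z)$ avoids every $Z_p$, since the numbers $L_i(\bx)$ are primes exceeding $\xi$. If $Z_p$ consists of $n_p$ lines, then its indicator function and its density are
\[
  \one_{Z_p}=\sum_{\text{lines}}\one_{\text{line}}-(n_p-1)\one_{\{0\}},\qquad\kappa(p)=\frac{n_p}{p}-\frac{n_p-1}{p^2}.
\]

Let $q<\xi^2$ be a product of distinct sifting primes, and multiply this identity over $p\mid q$. The result is a combination of the indicator functions of lattices $e\Lambda$, with $de=q$ and $\Lambda\in\cL(\ell,d)$. The coefficients have size at most $(k+m)^{\omega(e)}$. The points of $e\Lambda$ congruent to $\bc$ modulo $W$ form a translate of $We\Lambda$. By \eqref{lattice}, the number of $\bx\in A'$ lying in $Z_p$ for every $p\mid q$ is therefore $\kappa(q)X'+r_q$, where $X'=|\cB|N^2/(W^2\ell)$ and
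\[
  \sum_{q<\xi^2}3^{\omega(q)}|r_q|\le N^{o(1)}\sum_{de\le D_\ell}\ \sum_{\Lambda\in\cL(\ell,d)}\left(\frac{N}{e\lambda(\Lambda)}+1\right)\le N^{o(1)}R_\ell.
\]
Selberg's sieve \cite[Theorem 3.2]{HR}, applied for each of the $\rho(\ell)$ lines, gives
\begin{equation}\label{selberg}
  S(A_\ell,z)\le\frac{\rho(\ell)X'}{\Sigma}+N^{o(1)}R_\ell,\qquad
  \Sigma=\sum_{\substack{q<\xi\\(q,W\ell)=1}}\mu^2(q)\prod_{p\mid q}\frac{\kappa(p)}{1-\kappa(p)}.
\end{equation}

It remains to bound $\Sigma$ from below. Let $g'$ be the completely multiplicative function with $g'(p)=g(p)$ for $w<p<z'$ and $g'(p)=0$ otherwise. For each sifting prime,
\[
  1-\kappa(p)=\left(1-\frac1p\right)\left(1-\frac{m-1}{p}\right)(1-g'(p))\le\left(1-\frac1p\right)^m(1-g'(p)).
\]
Hence $\kappa(p)/(1-\kappa(p))\ge\sum_{j\ge1}h(p^j)$, where $h(n)=\sum_{ab=n}g'(a)\tau_m(b)/b$ and $\tau_m$ is the $m$-fold divisor function. Comparison with an integral gives $\sum_{b<Y}\tau_m(b)/b\ge(\log^+Y)^m/m!$, where $\log^+=\max(\log,0)$. It follows that
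\[
  \Sigma\ge\sum_{\substack{n<\xi\\(n,W\ell)=1}}h(n)\ge\left(\frac{\phi(W\ell)}{W\ell}\right)^m\frac1{m!}\sum_{a\ge1}g'(a)\left(\log^+\frac\xi a\right)^m.
\]
The numbers $V(z')g'(a)$ form a probability distribution. By \eqref{mertens}, the mean of $\log a$ for this distribution is
\[
  \sum_{w<p<z'}\frac{g(p)\log p}{1-g(p)}=\log z'+O(1).
\]
Jensen's inequality now yields
\[
  \Sigma\ge(1+o(1))\left(\frac{\phi(W)}{W}\right)^m\frac{(\log(\xi/z'))^m}{m!\,V(z')}.
\]
Since $V(z')\sim(\delta/\delta')V(z)$, the bound \eqref{selberg} becomes
\[
  S(A_\ell,z)\le\frac{\rho(\ell)}{\ell}XV(z)\left(\frac{\delta}{\delta'}\cdot\frac{2^m\,m!}{(t-\eps-2\delta')^m}+o(1)\right)+N^{o(1)}R_\ell.
\]
We sum over $\ell$, using \eqref{mertens} and partial summation for the main terms and Lemma~\ref{L:remainder} for the others. As $\eps$ may be taken arbitrarily small, the lemma follows.
\end{proof}

\section{Sifting Linear Patterns of Primes}

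For $m\ge3$, the following lower bound takes the place of Lemma~\ref{L:level}. It is important that $\delta_m$ does not depend on $k$.

\begin{lemma}\label{L:lower}
For each $m\ge3$ there is a constant $0<\delta_m\le\frac18$ with the following property. If $\delta\le\delta_m$, and $w$ is large enough in terms of $\delta$ and the forms, then $S(A,z)\ge\frac12XV(z)$ for all large $N$.
\end{lemma}

The repeated use of Cauchy's inequality below follows the generalized von Neumann theorem of Green and Tao \cite{GT1} and the strong linear forms estimate of Conlon, Fox and Zhao \cite{CFZ}.

\begin{proof}
Put $U=\prod_{w<p<z}(1-1/p)$, and define functions on $\Z^2$ by
\[
  \theta_i=\frac{\phi(W)\log N}{W}\one_{L_i\text{ is a prime}\,\ge z},\qquad
  \nu_i=\frac{\one_{(L_i,P(z))=1}}{U},\qquad
  \nu_0=\frac{\one_{(H,P(z))=1}}{V(z)},
\]
where $1\le i\le m$. They are all $O(\log N)$, and Mertens' formula gives $\theta_i\le\nu_i/\delta$ for large $N$. Let $\E$ denote the average over $\bx\in N\cB$ with $\bx\equiv\bc\pmod W$, and over any further variables present. Then
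\begin{equation}\label{S_as_mean}
  S(A,z)=XV(z)\bigl(\E\,\nu_0\theta_1\cdots\theta_m+o(1)\bigr).
\end{equation}

The theorem of Green, Tao and Ziegler \cite{GT1,GT2,GTZ} gives the Hardy--Littlewood asymptotic for simultaneous prime values of affine forms with pairwise non-proportional linear parts. For the forms $\mathbf y\mapsto L_i(\bc+W\mathbf y)$ it reads
\begin{equation}\label{GTZ}
  \E\,\theta_1\cdots\theta_m\longrightarrow\prod_{p>w}\left(1-\frac1p\right)^{1-m}\left(1-\frac{m-1}{p}\right)=1+O_m(1/w).
\end{equation}
It therefore suffices to show that $T=\E\,(\nu_0-1)\theta_1\cdots\theta_m$ satisfies $|T|\le\frac14$.

Let $\bv_i$ be a primitive integer vector with $L_i(\bv_i)=0$. Because the lines of $G$ are distinct, no prime $p>w$ divides $H(\bv_i)$, or $L_j(\bv_i)$ for $j\ne i$. Introduce $2m$ variables $h_i^0,h_i^1$, each running over the integers in $[1,N^{1/2}]$. For $\sigma\in\{0,1\}^m$ put
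\[
  \bx_\sigma=\bx+W\sum_{i=1}^mh_i^{\sigma_i}\bv_i.
\]

We first claim that any product of distinct factors from the list
\begin{equation}\label{list}
  \nu_0(\bx_\sigma)\quad(\sigma\in\{0,1\}^m),\qquad\nu_i(\bx_\sigma)\quad(1\le i\le m,\ \sigma_i=0)
\end{equation}
has average
\begin{equation}\label{correlation}
  1+O_m\bigl(e^{-1/(5\delta)}\bigr)+O_{k,m}(1/w)+o(1).
\end{equation}
Suppose that the product involves $a$ polynomials $H(\bx_\sigma)$ and $b$ polynomials $L_i(\bx_\sigma)$, so that $a+b\le K=(m+1)2^m$. Choose all the variables uniformly modulo a prime $p>w$. A polynomial of the first kind vanishes with probability $g(p)+O_{k,m}(p^{-2})$, and one of the second kind with probability $1/p$.

Among the $h$-variables, $H(\bx_\sigma)$ involves exactly the $h_j^{\sigma_j}$, and $L_i(\bx_\sigma)$ involves exactly the $h_j^{\sigma_j}$ with $j\ne i$. The leading coefficient in any one of these variables is a unit modulo $p$. Given two of our polynomials, some $h$-variable occurs in just one of them. They therefore vanish together with probability at most $k^2/p^2$. Thus the probability $\kappa^*(p)$ that at least one polynomial vanishes satisfies
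\[
  1-\kappa^*(p)=(1-g(p))^a(1-1/p)^b\bigl(1+O_{k,m}(p^{-2})\bigr).
\]
When $w$ is large, \eqref{mertens} gives
\[
  \prod_{\substack{z_1\le p<z_2\\p>w}}(1-\kappa^*(p))^{-1}\le2\left(\frac{\log z_2}{\log z_1}\right)^{K}\qquad(2\le z_1<z_2).
\]
For $d\mid P(z)$ with $d\le N^{1/5}$, the product of the polynomials is divisible by $d$ for a proportion $\kappa^*(d)+O(dN^{-1/2})$ of the values of the variables. We apply the fundamental lemma of the sieve \cite[Lemma 6.8]{FI} with level $N^{1/5}$, taking $\delta_m$ so small that $1/(5\delta)\ge9K+1$. It shows that the product is prime to $P(z)$ for a proportion
\[
  \bigl(1+O_m(e^{-1/(5\delta)})\bigr)\prod_{p\mid P(z)}(1-\kappa^*(p))+O(N^{-1/10}).
\]
Division by $V(z)^aU^b$ proves \eqref{correlation}.

For $0\le s\le m$, let $\mathcal C_s$ be the set of $\sigma$ with $\sigma_i=0$ for all $i>s$, and define
\[
  Q_s=\E\ \prod_{\sigma\in\mathcal C_s}\Bigl((\nu_0(\bx_\sigma)-1)\prod_{i>s}\theta_i(\bx_\sigma)\Bigr)\prod_{1\le i\le s}\ \prod_{\substack{\sigma\in\mathcal C_s\\\sigma_i=0}}\nu_i(\bx_\sigma).
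\]
Translating $\bx$ by a vector in $W\Z^2$ of length $O(N^{1/2})$ changes $T$ by $O(N^{-1/2}(\log N)^{m+1})$. Hence $T=Q_0+o(1)$.

Let $s<m$. The factor $\prod_{\sigma\in\mathcal C_s}\theta_{s+1}(\bx_\sigma)$ in $Q_s$ is at most $\delta^{-2^s}M$, where $M=\prod_{\sigma\in\mathcal C_s}\nu_{s+1}(\bx_\sigma)$. Neither this factor nor $M$ depends on $h_{s+1}^0$. Let $Y$ be the average over $h_{s+1}^0$ of the product of all the other factors. Cauchy's inequality gives
\[
  Q_s^2\le\delta^{-2^{s+1}}\bigl(\E\,M|Y|\bigr)^2\le\delta^{-2^{s+1}}\,\E M\cdot\E\,MY^2.
\]
Expanding the square shows that $\E\,MY^2=Q_{s+1}$, and \eqref{correlation} allows us to assume that $\E M\le2$. By induction,
\[
  |Q_0|\le2\delta^{-m}Q_m^{1/2^m}.
\]
On multiplying out the factors $\nu_0-1$, we express $Q_m$ as an alternating sum of $2^{2^m}$ averages of products from \eqref{list}. The main terms in \eqref{correlation} cancel, so
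\[
  |T|\le2\delta^{-m}\Bigl(O_m\bigl(e^{-1/(5\delta)}\bigr)+O_{k,m}(1/w)\Bigr)^{1/2^m}+o(1).
\]
Since $\delta^{-m}e^{-1/(5\cdot2^m\delta)}\to0$ as $\delta\to0$, this is at most $\frac14$ if $\delta_m$ is small in terms of $m$, and $w$ and $N$ are then taken large.
\end{proof}

\section{Richert's Weights}

We use the logarithmic weights of Richert \cite{Ric}. For a fixed $\eta>0$, put
\[
  \cW=\eta S(A,z)-\sum_{z\le\ell<y}\left(1-\frac{\log\ell}{\log y}\right)S(A_\ell,z).
\]

\begin{lemma}\label{L:weights}
If $\cW\ge c'XV(z)$ for some $c'>0$ and all large $N$, then \eqref{count} holds for every real $r>k/\beta+\eta$.
\end{lemma}

\begin{proof}
No point contributes more than $\eta$ to $\cW$. Hence at least $\cW/\eta$ points $\bx\in A$ satisfy $(H(\bx),P(z))=1$ and
\begin{equation}\label{positive}
  \sum_{\substack{z\le\ell<y\\\ell\mid H(\bx)}}\left(1-\frac{\log\ell}{\log y}\right)<\eta.
\end{equation}
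We discard those with $\ell^2\mid H(\bx)$ for some $z\le\ell<y$. By Hensel's lemma, the primitive points with this property lie in $\rho(\ell)$ lattices of determinant $\ell^2$. Consider one such lattice and a disc of radius $O(N)$ about the origin. If the disc contains two independent lattice vectors, it contains $O(N^2/\ell^2)$ lattice points. Otherwise it contains at most two lattice points with coprime coordinates. We have therefore discarded $O(N^2/z+y)=o(XV(z))$ points.

For a remaining point, $H(\bx)$ is nonzero, has no prime factor below $z$, and has no repeated prime factor below $y$. Prime factors $p\ge y$ have $1-\log p/\log y\le0$, so \eqref{positive} implies
\[
  \Omega(H(\bx))-\frac{\log|H(\bx)|}{\log y}=\sum_{p^j\,\|\,H(\bx)}j\left(1-\frac{\log p}{\log y}\right)<\eta.
\]
As $H(\bx)\ll N^k$, we obtain $\Omega(H(\bx))\le k/\beta+\eta+o(1)$.
\end{proof}

\section{Estimating the Weighted Sum}

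Let $F_1$ and $f_1$ be the upper and lower functions of the linear sieve \cite[Chapters 11 and 12]{FI}. Here $F_1$ is decreasing, $f_1\le1\le F_1$, and
\begin{equation}\label{Ff}
\begin{gathered}
  F_1(s)=\frac{2e^\gamma}{s}\quad(0<s\le3),\qquad f_1(s)=\frac{2e^\gamma\log(s-1)}{s}\quad(2\le s\le4),\\
  (sf_1(s))'=F_1(s-1)\quad(s>2).
\end{gathered}
\end{equation}
For $\delta<\alpha<1$, define
\begin{equation}\label{I_def}
  I=\int_\delta^\alpha\left(\frac1u-\frac1\beta\right)F_1\left(\frac{1-u}{\delta}\right)du.
\end{equation}

\begin{lemma}\label{L:criterion}
The bound \eqref{count} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $m\le2$, $\ \delta\le\frac14$, $\ \delta<\alpha<1$, $\ \alpha\le\beta<2$, and $\displaystyle r>\frac k\beta+\frac{I+J}{f_1(1/\delta)}$.
\item[(ii)] $m\ge3$, $\ \alpha=\delta\le\delta_m$, $\ \delta<\beta<2$, and $\displaystyle r>\frac k\beta+2J$.
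\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), Lemmas~\ref{L:upper} and~\ref{L:lower} give $\cW\ge XV(z)(\eta/2-J+o(1))$. We apply Lemma~\ref{L:weights} with $2J<\eta<r-k/\beta$.

In case (i), fix a small $\eps<1-\alpha$. For a sequence of size $Y$ with density $g$, the linear sieve of level $z^s$ gives the upper bound $YV(z)(F_1(s)+o(1))$ when $s\ge1$, and the lower bound $YV(z)(f_1(s)+o(1))$ when $s\ge2$. In both bounds the error is at most the sum of the absolute remainders over $d\mid P(z)$ with $d<z^s$ \cite[Theorem 11.13]{FI}. The upper bound extends to $s<1$, with $s$ bounded away from zero: we sift only up to $z^s$ and use $V(z^s)\sim V(z)/s$.

Apply this to $A$ with $Y=X_0$ and level $N^{1-\eps}$. For $z\le\ell<N^\alpha$, apply it to $A_\ell$ with $Y=g(\ell)X_0$ and level $N^{1-\eps}/\ell$. The moduli $\ell d$ which occur are distinct, so Lemma~\ref{L:level} bounds the total error by $o(XV(z))$. Summing by parts with \eqref{mertens}, and letting $\eps$ tend to zero, we find that
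\begin{gather*}
  S(A,z)\ge XV(z)\bigl(f_1(1/\delta)+o(1)\bigr),\\
  \sum_{z\le\ell<N^\alpha}\left(1-\frac{\log\ell}{\log y}\right)S(A_\ell,z)\le XV(z)\bigl(I+o(1)\bigr).
\end{gather*}
Together with Lemma~\ref{L:upper}, this gives $\cW\ge XV(z)\bigl(\eta f_1(1/\delta)-I-J+o(1)\bigr)$. Lemma~\ref{L:weights} again completes the proof.
\end{proof}

\section{Bounds for the Integrals}

In this section $m\le2$. We take $\delta=1/v$ with $v\ge8$, and $\alpha=1-\delta$, and $\beta>1$. We write $J=J_1+J_2$, where $J_1$ is the part of \eqref{J_def} with $u\le1$.

\begin{lemma}\label{L:I}
We have
\[
  I\le\log(v-1)+\frac{2\log(v-1)}{v-2}-\frac{1-2\delta}{\beta}
  \qquad\text{and}\qquad
  \frac1{f_1(v)}\le1+\frac{0.001}{v}.
\]
\end{lemma}

\begin{proof}
The substitution $u=1-s/v$ and the inequality $F_1\ge1$ give
\[
  I\le\int_1^{v-1}\frac{F_1(s)}{v-s}\,ds-\frac{1-2\delta}{\beta}.
\]
Since $F_1(s)$ decreases and $1/(v-s)$ increases, Chebyshev's integral inequality and \eqref{Ff} bound the integral by
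\[
  \frac{\log(v-1)}{v-2}\int_1^{v-1}F_1(s)\,ds=\frac{\log(v-1)}{v-2}\,vf_1(v)\le\frac{v\log(v-1)}{v-2}.
\]
This proves the first assertion. For the second, recall that $v(F_1(v)-f_1(v))=2e^\gamma\varrho(v-1)$, where $\varrho$ is Dickman's function, and that $\varrho(v-1)\le1/\Gamma(v)$ (see \cite[Chapter III.5]{Ten} for the latter). Thus $v(1-f_1(v))\le2e^\gamma/7!<0.0008$.
\end{proof}

\begin{lemma}\label{L:two}
Let $m=2$, $k\ge14$, $v=k/2+3$ and $\beta=2-6\delta$. Then $I+J\le3\log k-3.3$.
\end{lemma}

\begin{proof}
Here $v\ge10$, $v-1\le9k/14$ and $(1-2\delta)/\beta\ge\frac12$. By Lemma~\ref{L:I},
\[
  I\le\log\frac{9k}{14}+\frac{\log9}{4}-\frac12\le\log k-0.39.
\]
In \eqref{J_def} the argument of $B$ is at least $6\delta$, so $B(t)=8/(t-2\delta)^2$. For $u\ge1-\delta$ we have $1/u-1/\beta\le\frac12$, and hence
\[
  J_1\le\frac{4\delta}{(1-2\delta)^2}\le0.625.
\]
Partial fractions and the identity $\beta/(4\delta)=k/4$ give
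\begin{align*}
  J_2&=\frac8\beta\int_1^\beta\frac{(\beta-u)\,du}{u(2-2\delta-u)^2}\\
  &=\frac{2}{(1-\delta)^2}\log\frac{k(1-2\delta)}{4}-\frac{2(1-6\delta)}{(1-\delta)(1-2\delta)(1-3\delta)}.
\end{align*}
Since $2/(1-\delta)^2\le2+4/(v-3)=2+8/k$, the first term is at most $2\log(k/4)+2/e$. The denominator of the last fraction is at most $1-6\delta+11\delta^2\le1.275(1-6\delta)$. Therefore
\[
  J_2\le2\log\frac k4+\frac2e-\frac{2}{1.275}\le2\log k-3.6.
\]
Adding the three bounds proves the lemma.
\end{proof}

\begin{lemma}\label{L:one}
Let $m=1$, $k\ge8$, $v=4\log k$ and $\beta=2k/(k+1)$. Then $I+J\le\log\log k+3.45$.
\end{lemma}

\begin{proof}
We have $v\ge8$, $\beta<2$ and $\log(v-1)\le\log v-\delta$. Lemma~\ref{L:I} gives
\[
  I\le\log v+\frac{\log7}{3}-\frac12\le\log\log k+1.536.
\]
Next,
\[
  J_1\le\frac{2\delta}{1-2\delta}\left(\frac1{1-\delta}-\frac12\right)\le\frac3{14}<0.215.
\]
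By \eqref{B_def}, $B(t)$ equals $2/(t-2\delta)$ for $t\ge4\delta$ and $16\delta/t^2$ for $t\le4\delta$. In both ranges $B(t)\le2/t+16\delta/t^2$. Using $1/u-1/\beta\le1/u-1/2$ and putting $t=2-u$, we obtain
\[
  J_2\le\int_{2-\beta}^1\frac{t}{2(2-t)}\left(\frac2t+\frac{16\delta}{t^2}\right)dt\le\log2+4\delta\log\frac{\beta}{2-\beta}=\log2+1<1.694.
\]
The lemma follows on adding these estimates.
\end{proof}

\section{Proofs of Theorems 1 and 2}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{Th:2}]
Suppose first that $m=2$ and $k\ge14$, or that $m=1$ and $k\ge8$. Take the parameters of Lemma~\ref{L:two} or Lemma~\ref{L:one}, respectively. In both cases $I+J\le v$, so Lemma~\ref{L:I} gives $(I+J)/f_1(v)\le I+J+0.001$. Also $k/\beta$ equals $k/2+3$ in the first case and $k/2+1/2$ in the second. Hence
\[
  \frac k\beta+\frac{I+J}{f_1(v)}<r_m(k),
\]
and Lemma~\ref{L:criterion}(i) applies.

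For the remaining degrees with $m\le2$ we use the classical choice $\delta=\frac14$ and $\alpha=\beta=2k/(2k+1)$. Then $J=0$, and \eqref{Ff} gives
\[
  \frac k\beta+\frac{I}{f_1(4)}\le k+\frac12+\frac1{\log3}\int_{1/4}^1\frac{du}{u}<k+1.8.
\]
As $\Omega$ takes integer values, \eqref{count} holds with $r=k+1$ for every $k\ge2$. By concavity and a check at the endpoints, $k+1\le r_2(k)$ for $2\le k\le13$, and $k+1\le r_1(k)$ for $2\le k\le7$.

Finally let $m\ge3$. Take $\alpha=\delta=\delta_mk^{-1/(m-1)}$ and $\beta=2-4\delta$. Then $k/\beta\le k/2+2k\delta$. For $t\ge4\delta$ we have $B(t)\le4^mm!\,t^{-m}$, so
\[
  J\le4^mm!\left(\log\frac1\delta+\int_{4\delta}^1t^{1-m}\,dt\right)\ll_m\delta^{2-m}.
\]
Both $k\delta$ and $\delta^{2-m}$ are $O_m(k^{1-1/(m-1)})$. Lemma~\ref{L:criterion}(ii) now gives the theorem with a suitable $C_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:1}]
Let $Z$ be a nonzero polynomial in $n$ variables. We must find a tuple of the required kind at which $Z$ does not vanish. A nonzero polynomial in two variables has only $O(N)$ integer zeros in $N\cB$, so for $n=2$ this follows at once from Theorem~\ref{Th:2}.

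For $n\ge3$ we restrict $H$ to a plane. Choose $\ba\in\Z^n$ with positive coordinates and $H(\ba)Z(\ba)\ne0$, and put $q=a_1\cdots a_n|H(\ba)|$. By hypothesis there is a class $\bb_0$ modulo $q$ on which $x_1\cdots x_nH$ is prime to $q$. The polynomial
\[
  H(s\ba+\bb_0+q\mathbf y)\in\Q[s,y_1,\dots,y_n]
\]
is the image of $H(\mathbf y)$ under an automorphism of this ring, so it is irreducible. It has degree $k$ in $s$, with leading coefficient $H(\ba)$. By Hilbert's irreducibility theorem, it remains irreducible in $\Q[s]$ for a Zariski dense set of $\mathbf y\in\Z^n$. Choose such a $\mathbf y$ for which $\bb=\bb_0+q\mathbf y$ satisfies $a_ib_j\ne a_jb_i$ whenever $i\ne j$.

The binary form $H(s\ba+t\bb)$ is then irreducible of degree $k$. The linear forms $L_i=a_is+b_it$ are pairwise non-proportional, and they are positive on a small box about $(1,0)$. The product of these $n+1$ forms takes the coprime values $\pm q$ and $b_1\cdots b_nH(\bb)$ at $(1,0)$ and $(0,1)$, so it has no fixed prime divisor. Theorem~\ref{Th:2}, with $m=n$, supplies $\gg N^2/(\log N)^{n+1}$ pairs $(s,t)$ for which $s\ba+t\bb$ has prime coordinates and $\Omega(H(s\ba+t\bb))\le r_n(k)$. Since $Z(\ba)\ne0$, the polynomial $Z(s\ba+t\bb)$ vanishes at only $O(N)$ of them.
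\end{proof}

\section{Concluding Remarks}

The coefficient $1/2$ cannot be lowered without improving Greaves' theorem for integer arguments. We have not, however, reached his exact bound $[k/2]+1$. That would follow from a level of distribution $N^{2-\eps}$ for the set $A$ itself, which we do not prove.

The secondary terms arise because a lattice of determinant $N^{2-t}$ has only about $N^t$ points in the box. Each primality condition then costs a factor of order $1/t$ in \eqref{B_def}, while Richert's weight recovers a single factor $t$. The resulting integral $\int t^{1-m}\,dt$ converges at the origin for $m=1$, diverges logarithmically for $m=2$, and diverges like a power for $m\ge3$. When $m=1$, the remaining term $\log\log k$ is the cost of sifting $H$.

\end{document}
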